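\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\1}{\mathbbm{1}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cd}{\mathcal D}
\newcommand{\la}{\lambda}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the fluid limit for loss systems]{Fluid Limits for Time-Varying Many-Server Loss Systems: A Short Proof via the Departure Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

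\begin{document}

\begin{abstract}
We give a short, self-contained proof of the functional strong laws of large numbers of Wang and Chakraborty for the $M_t/G/n/(n+b_n)$ and $M_t/G/n/n$ queues. It includes the well-posedness of the limiting discontinuous Volterra equations and the convergence of the acceptance probabilities. The only unknown in the proof is the cumulative departure process. Departures determine service starts through an explicit nonexpansive map, service starts determine departures through a convolution, and the composition is a contraction. A single exponential inequality controls all the randomness. One argument covers both models, and it uses no compactness, resolvents or empirical process theory.
\end{abstract}

\maketitle

\section{Introduction}

A hospital ward, a call center or a pool of cloud servers must turn customers away once all its places are taken. In equilibrium and without a waiting room, Erlang's formula gives the fraction turned away. When demand varies over time and service times are not exponential, no comparable formula is available, and one studies the deterministic limit of a large system instead.

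Such fluid limits are well developed for Markovian service networks \cite{MMR} and for many-server queues with general service times and unlimited waiting room \cite{KR,Reed}. For the $M_t/G/n/n$ loss queue, Chakraborty and Honnappa \cite{CH} described the limit by a Volterra integral equation (VIE) with a discontinuous coefficient. Wang and Chakraborty \cite{WC25} interpreted this equation in the sense of Kiffe \cite{Kiffe}, and proved well-posedness and a functional strong law of large numbers (FSLLN), both without a buffer and with a buffer of size proportional to $n$. More recently \cite{WC26}, they treated the zero-buffer queue with general arrivals through a reflection problem with memory. That paper does not treat finite buffers. Our purpose is to give a simpler proof of the main results of \cite{WC25}, for both models.

\subsection{Overview of Approach and Key Insights.}
Divide all counts by $n$. Let $\kappa$ be the total capacity, $a_t$ the initial content plus the arrivals up to time $t$, and $\rho_0$ the initial fraction of busy servers. Let $L$, $K$ and $D$ be the cumulative losses, service starts and departures. The proof rests on three relations:
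\begin{equation}\label{eq:idea}
L_t=\sup_{s\le t}\,(a_s-D_s-\kappa)^+,\qquad
K=\min\{a-L,\;1+D\}-\rho_0,\qquad
D=\rho_0F+g*K .
\end{equation}
Here $F$ is the law of the initial residual service times and $g$ is the service density. The first relation says that customers are lost only when the system is full. The second says that service starts are limited either by the customers admitted or by the servers released. Both hold exactly in the $n$-th queue, and the third holds up to a vanishing error.

No indicator appears in \eqref{eq:idea}. The map $D\mapsto K$ has Lipschitz constant $1$, and convolution with $g$ is a strict contraction in a weighted uniform norm. This gives existence, uniqueness and convergence together. The discontinuous VIEs are then obtained by differentiating \eqref{eq:idea}. The buffer enters only through the constant $\kappa$, so it requires no extra work.

The tools are known. The formula for $L$ is Skorokhod's \cite{Sko}, and the weighted norm is Bielecki's \cite{Bie}. Reflection was combined with a contraction in \cite[\S7.2]{PTW} for Markovian queues with a finite waiting room, in \cite{Kang} for retrial queues with general service times (which include the zero-buffer model), and, with Bielecki's norm, in \cite{WC26}. The process $K$ and its balance equation are central in \cite{KR}. Centering each departure given its service start, in order to reach a Lipschitz convolution equation, is the approach of \cite{Reed}. What we add is the reduction of the loss system, with or without a buffer, to the single equation \eqref{eq:idea} for $D$, and the short proof that results.

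\subsection{Contributions.}
The theorems below are those of \cite{WC25}, under the same hypotheses, except that we also allow $b_n=o(n)$. The contribution is their proof.

\smallskip\noindent
\emph{(i) Finite-buffer systems.} We prove that the coupled VIEs are uniquely solvable, identify their auxiliary functions, and prove the FSLLN together with the limits of the acceptance probability and of the losses. These are Theorems 4.3, 4.4 and 4.6 and Corollaries 4.7--4.8 of \cite{WC25}.

\smallskip\noindent
\emph{(ii) Zero-buffer systems.} Theorems 3.4, 3.5 and 3.8 and Corollaries 3.9--3.10 of \cite{WC25} follow by setting $b_n=0$.

\smallskip\noindent
\emph{(iii) Comparison with earlier proofs.} The proof in \cite{WC25} extracts random subsequences by the Arzel\`a--Ascoli, Helly and weak-star compactness theorems. It bounds the noise by the Burkholder--Davis--Gundy and Dvoretzky--Kiefer--Wolfowitz inequalities, and proves uniqueness separately for each model by differential inequalities on short intervals. The zero-buffer proof in \cite{WC26} inverts the service kernel by its resolvent before contracting, and bounds the noise by a uniform law of large numbers over a Vapnik--Chervonenkis class. None of these steps is needed here. We use Banach's fixed point theorem and two elementary lemmas, both proved in Section~\ref{sec:prelim}.

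\subsection{Paper Organization.}
Section~\ref{sec:prelim} defines the fluid equations and proves the two lemmas. Section~\ref{sec:buffer} treats an arbitrary buffer, Section~\ref{sec:zero} specializes to no buffer, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries and Notations}\label{sec:prelim}

\subsection{Notations.}
Fix $T>0$. Time runs over $[0,T]$. The data of the fluid model are a nonnegative $\la\in L^1[0,T]$, distribution functions $G,F$ on $[0,\infty)$ with densities $g,f$, and numbers $\beta\in[0,\infty)$ and $r_0\in[0,1+\beta]$. We write $\bar G=1-G$ and $\bar F=1-F$, extend $G$ by zero to $[-\infty,0]$, and put
\[
\kappa=1+\beta,\qquad \rho_0=r_0\wedge1,\qquad \eta_0=r_0-\rho_0,\qquad
\Lambda_t=\int_0^t\la(u)\,du,\qquad a=r_0+\Lambda .
\]
Weak convergence in $L^1[0,T]$ is denoted by $\rightharpoonup$.

Let $\cd$ be the Banach space of c\`adl\`ag functions on $[0,T]$ with the norm $\|h\|=\sup_t e^{-t}|h_t|$, which is equivalent to the uniform norm. For $h\in\cd$, the function $(g*h)_t=\int_0^t g(s)h_{t-s}\,ds$ is continuous. Since $|h_s|\le e^s\|h\|$,
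\begin{equation}\label{eq:q}
\sup_{s\le t}|h_s|\le e^t\|h\|,\qquad
\|g*h\|\le q\|h\|,\qquad\text{where } q:=\int_0^\infty e^{-s}g(s)\,ds<1 .
\end{equation}
If $h\in\cd$ has bounded variation and $h_0=0$, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
(g*h)_t=\int_0^tG(t-u)\,dh_u=\int_0^t\Big(\int_0^s g(s-u)\,dh_u\Big)ds ,
\end{equation}
so $g*h$ is absolutely continuous. We also use the standard fact that the derivative of an absolutely continuous function vanishes a.e.\ on any given level set.

\subsection{Discontinuous Volterra Integral Equations.}
The coefficients of the VIEs of \cite{WC25} are the indicators of $\{\rho<1\}$, $\{\eta>0\}$ and $\{\eta<\beta\}$. As in \cite{Kiffe,WC25}, each is replaced by an auxiliary function that may take any value in $[0,1]$ where the indicator is discontinuous.

\begin{definition}\label{def:sol}
A solution of the fluid equations is a tuple $(\rho,\eta,D,w^1,w^2,w^3)$ of measurable functions, with $D$ absolutely continuous with density $d$, such that for all $t$
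\begin{align}
\rho_t&=\rho_0\bar F(t)+\int_0^t\bar G(t-u)\big(w^1\la+w^2d\big)(u)\,du,\label{eq:rho}\\
\eta_t&=\eta_0+\int_0^t\big((w^3-w^1)\la-w^2d\big)(u)\,du,\label{eq:eta}\\
D_t&=\rho_0F(t)+\int_0^tG(t-u)\big(w^1\la+w^2d\big)(u)\,du,\label{eq:D}\\
&0\le\rho_t\le1,\qquad 0\le\eta_t\le\beta,\qquad \eta_t(1-\rho_t)=0,\label{eq:state}
\end{align}
and almost everywhere
\begin{equation}\label{eq:bounds}
\1_{\{\rho<1\}}\le w^1\le1,\qquad \1_{\{\eta>0\}}\le w^2\le1,\qquad \1_{\{\rho+\eta<\kappa\}}\le w^3\le1 .
\end{equation}
\end{definition}

For $\beta>0$, \eqref{eq:state} gives $\{\rho+\eta<\kappa\}=\{\eta<\beta\}$, so this is the notion of solution in \cite[Theorem 4.3]{WC25}.

\subsection{Losses and Service Starts.}
For $\alpha,h\in\cd$ and $\gamma\in\R$, define elements of $\cd$ by
\[
R_{\alpha,\gamma}(h)_t=\sup_{s\le t}\,(\alpha_s-h_s-\gamma)^+,\qquad
\Phi_{\alpha,\gamma}(h)=\min\{\alpha-R_{\alpha,\gamma}(h),\;1+h\}-(\alpha_0\wedge1).
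\]
We abbreviate $R=R_{a,\kappa}$ and $\Phi=\Phi_{a,\kappa}$.

\begin{lemma}\label{lem:reflect}
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item Let $h,\ell\in\cd$, with $\ell$ nondecreasing and $\ell_0=0$. Suppose that $x:=\alpha-\ell-h\le\gamma$ and that the measure $d\ell$ is carried by $\{x=\gamma\}$. Then
\[
\ell=R_{\alpha,\gamma}(h),\qquad (x\wedge1)+h-(\alpha_0\wedge1)=\Phi_{\alpha,\gamma}(h).
\]
\item For $h,\tilde h\in\cd$, both $\|R_{\alpha,\gamma}(\tilde h)-R(h)\|$ and $\|\Phi_{\alpha,\gamma}(\tilde h)-\Phi(h)\|$ are at most
\[
\|\tilde h-h\|+3\sup_t|\alpha_t-a_t|+|\gamma-\kappa| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part (i).} Fix $t$ and let $m=R_{\alpha,\gamma}(h)_t$. For $s\le t$ we have $\ell_t\ge\ell_s\ge(\alpha_s-h_s-\gamma)^+$, so $\ell_t\ge m$. If $s\le t$ and $x_s=\gamma$, then $\ell_s=\alpha_s-h_s-\gamma\le m$. Thus on $[0,t]$ the measure $d\ell$ is carried by the interval $\{s\le t:\ell_s\le m\}$, which has mass at most $m$. Hence $\ell_t=m$. The second identity follows from $(x\wedge1)+h=\min\{\alpha-\ell,1+h\}$.

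\emph{Part (ii).} Let $\Delta=\sup_t|\alpha_t-a_t|$. By \eqref{eq:q}, the two suprema differ at time $t$ by at most $e^t\|\tilde h-h\|+\Delta+|\gamma-\kappa|$. Each entry of the minimum, and hence the minimum itself, therefore changes by at most $e^t\|\tilde h-h\|+2\Delta+|\gamma-\kappa|$. The constant $\alpha_0\wedge1$ contributes at most $\Delta$ more. Multiply by $e^{-t}$.
\end{proof}

\subsection{A Strong Law for Counting Processes.}
The next lemma combines Chernoff's bound with the grid argument from the Glivenko--Cantelli theorem. The latter is also used in \cite{WC25}.

\begin{lemma}\label{lem:lln}
Let $Y^n,C^n$ be nonnegative processes with nondecreasing paths such that
\begin{equation}\label{eq:exp}
\E\exp\big\{n\theta Y^n_t-n(e^\theta-1)C^n_t\big\}\le1\qquad\text{for all $n$, $t$ and $\theta\in\R$.}
\end{equation}
Suppose that, almost surely,
\begin{equation}\label{eq:equi}
c:=\sup_nC^n_T<\infty,\qquad
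\lim_{\delta\downarrow0}\limsup_{n\to\infty}\sup_{0\le t-s\le\delta}(C^n_t-C^n_s)=0 .
\end{equation}
Then $\sup_t|Y^n_t-C^n_t|\to0$ almost surely.
\end{lemma}

\begin{proof}
Fix $t$ and $|\theta|\le1$. By Markov's inequality, $\theta Y^n_t-(e^\theta-1)C^n_t$ exceeds $2n^{-1}\log n$ with probability at most $n^{-2}$. Since $e^\theta-1\le\theta+\theta^2$, the Borel--Cantelli lemma gives $\limsup_n\theta(Y^n_t-C^n_t)\le\theta^2c$ almost surely. Taking $\theta=\pm1/j$ and $j\to\infty$ shows that $Y^n_t-C^n_t\to0$ almost surely. Outside one null set, this holds at all rational multiples of $T$ in $[0,T]$. With $t_i=iT/m$, monotonicity gives
\[
\sup_t|Y^n_t-C^n_t|\le\max_{0\le i\le m}|Y^n_{t_i}-C^n_{t_i}|+\max_{1\le i\le m}(C^n_{t_i}-C^n_{t_{i-1}}).
\]
Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\section{Fluid Limit for Loss System with Buffer}\label{sec:buffer}

\subsection{Setup.}
The following assumption is in force from now on.

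\begin{assumption}\label{asm}
The $n$-th system has $n$ servers and $b_n\ge0$ waiting spaces, where $b_n/n\to\beta$. Customers are served in order of arrival, no server idles while a customer waits, and an arrival that finds $n+b_n$ customers present is lost. In addition:
\begin{enumerate}[label=\roman*.]
\item The arrival process $A^n$ is Poisson with intensity $n\la(\cdot)$.
\item Initially $N_0^n\le n+b_n$ customers are present, and $r_n:=N_0^n/n\to r_0$ almost surely. Given $N^n_0$, the $N_0^n\wedge n$ customers in service have i.i.d.\ residual service times with law $F^n$, where $\sup_t|F^n(t)-F(t)|\to0$.
\item All other customers have i.i.d.\ service times with law $G$. These service times, the arrival process and the initial data in ii.\ are independent.
\end{enumerate}
\end{assumption}

Nothing is assumed about the dependence between systems with different $n$.

\subsection{Characterization of the Queueing Processes.}
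Let $S^n_t$ and $Q^n_t$ be the numbers of customers in service and in the buffer. Let $D^n_t$, $L^n_t$ and $K^n_t$ count the departures, losses and service starts up to time $t$, where $K^n$ excludes the customers initially in service. All paths are right-continuous, and a bar on a process denotes division by $n$. Put
\[
\bar X^n=\bar S^n+\bar Q^n,\qquad a^n=r_n+\bar A^n,\qquad \kappa_n=1+b_n/n ,
\]
with $\bar X^n_{0-}=r_n$. Counting customers gives
\begin{equation}\label{eq:balance}
\bar X^n=a^n-\bar L^n-\bar D^n\le\kappa_n,\qquad
\bar S^n=\bar X^n\wedge1=(r_n\wedge1)+\bar K^n-\bar D^n .
\end{equation}
Almost surely no arrival coincides with a departure, because each arrival time is conditionally atomless given the data of the earlier customers. Hence $L^n_t=\int_0^t\1_{\{\bar X^n_{u-}=\kappa_n\}}\,dA^n_u$, and $\bar X^n=\kappa_n$ at each jump of $L^n$. Lemma~\ref{lem:reflect}(i) yields the exact identities
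\begin{equation}\label{eq:exact}
\bar L^n=R_{a^n,\kappa_n}(\bar D^n),\qquad \bar K^n=\Phi_{a^n,\kappa_n}(\bar D^n).
\end{equation}

All the probabilistic estimates we need are in the next proposition.

\begin{proposition}\label{prop:noise}
Almost surely, the following tend to zero uniformly on $[0,T]$:
\[
\text{\rm(i) }\ \bar A^n-\Lambda,\qquad
\text{\rm(ii) }\ \bar L^n-\int_0^{\cdot}\1_{\{\bar X^n_{u-}=\kappa_n\}}\la(u)\,du,\qquad
\text{\rm(iii) }\ \bar D^n-\rho_0F-g*\bar K^n .
\]
\end{proposition}

\begin{proof}
\emph{Parts (i) and (ii).} Use the filtration generated by the initial data, all the service times, and the arrivals up to the current time. In this filtration $A^n$ is Poisson and $\bar X^n$ is adapted. Let $H$ be either of the predictable processes $1$ and $\1_{\{\bar X^n_{u-}=\kappa_n\}}$, and set
\[
Y^n_t=\int_0^tH_u\,d\bar A^n_u,\qquad C^n_t=\int_0^tH_u\la(u)\,du,\qquad
Z_t=\exp\{n\theta Y^n_t-n(e^\theta-1)C^n_t\}.
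\]
Since $H\in\{0,1\}$, we have $dZ_t=(e^\theta-1)H_tZ_{t-}\,(dA^n_t-n\la(t)\,dt)$. So $Z$ is a positive local martingale with $Z_0=1$, which gives \eqref{eq:exp}. The increments of $C^n$ are bounded by those of $\Lambda$, which gives \eqref{eq:equi}. Apply Lemma~\ref{lem:lln}.

\emph{Part (iii).} Number the $M=N_0^n+A^n_T$ customers in order of arrival, beginning with those initially in service. Let $V_i$ be the (residual) service time of customer $i$ and $\tau_i$ its service start, with $\tau_i=0$ if it is initially in service and $\tau_i=\infty$ if it is lost. Let $\mathcal G_i=\sigma(N_0^n,A^n,V_1,\dots,V_i)$. Then $M$ is $\mathcal G_0$-measurable. Also $\tau_i$ is $\mathcal G_{i-1}$-measurable, since it depends only on the arrival times and on the customers ahead of $i$. Hence, for fixed $t$, the indicator $\xi_i=\1_{\{\tau_i+V_i\le t\}}$ has conditional mean
\[
p_i:=\E[\xi_i\mid\mathcal G_{i-1}]=
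\begin{cases}F^n(t),& i\le N_0^n\wedge n,\\ G(t-\tau_i),& i>N_0^n\wedge n,\end{cases}
\]
and $\E[e^{\theta\xi_i}\mid\mathcal G_{i-1}]=1+(e^\theta-1)p_i\le\exp\{(e^\theta-1)p_i\}$. Given $\mathcal G_0$, condition successively on $\mathcal G_{M-1},\mathcal G_{M-2},\dots$. This proves \eqref{eq:exp} for
\[
Y^n_t=\frac1n\sum_{i\le M}\xi_i=\bar D^n_t,\qquad
C^n_t=\frac1n\sum_{i\le M}p_i=(r_n\wedge1)F^n(t)+(g*\bar K^n)_t .
\]
The last equality holds because $G(t-\tau_i)=\int_0^tg(s)\1_{\{\tau_i\le t-s\}}\,ds$. By Part (i), $M/n=a^n_T$ is almost surely bounded in $n$. Since $F$ and $G$ are uniformly continuous and $F^n\to F$ uniformly, \eqref{eq:equi} follows. Apply Lemma~\ref{lem:lln} and note that $(r_n\wedge1)F^n\to\rho_0F$ uniformly.
\end{proof}

\subsection{The Fluid Limit.}
We first construct the limit and prove convergence to it.

\begin{proposition}\label{prop:conv}
There is exactly one $D\in\cd$ such that
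\begin{equation}\label{eq:fixed}
D=\rho_0F+g*\Phi(D).
\end{equation}
Define $L=R(D)$, $K=\Phi(D)$, $X=a-L-D$, $\rho=X\wedge1$ and $\eta=(X-1)^+$. Then almost surely
\[
(\bar D^n,\bar L^n,\bar K^n,\bar X^n,\bar S^n,\bar Q^n)\to(D,L,K,X,\rho,\eta)\qquad\text{uniformly on }[0,T].
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:reflect}(ii) and \eqref{eq:q}, the map $h\mapsto\rho_0F+g*\Phi(h)$ is a contraction of $\cd$ with constant $q$. So it has a unique fixed point. By Proposition~\ref{prop:noise} and Assumption~\ref{asm}, almost surely
\[
\delta_n:=3\sup_t|a^n_t-a_t|+|\kappa_n-\kappa|\to0,\qquad
\varepsilon_n:=\|\bar D^n-\rho_0F-g*\bar K^n\|\to0 .
\]
By \eqref{eq:exact} and Lemma~\ref{lem:reflect}(ii), both $\|\bar L^n-L\|$ and $\|\bar K^n-K\|$ are at most $\delta_n+\|\bar D^n-D\|$. Therefore
\[
\|\bar D^n-D\|\le\varepsilon_n+q\|\bar K^n-K\|\le\varepsilon_n+\delta_n+q\|\bar D^n-D\| ,
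\]
and $\|\bar D^n-D\|\le(\varepsilon_n+\delta_n)/(1-q)\to0$. Hence $\bar L^n\to L$ and $\bar K^n\to K$, and the other three limits follow from \eqref{eq:balance}.
\end{proof}

Next we show that \eqref{eq:fixed} is equivalent to the discontinuous VIEs.

\begin{theorem}\label{thm:wellposed}
The fluid equations of Definition~\ref{def:sol} have a solution. In every solution, $(\rho,\eta,D)$ is the triple of Proposition~\ref{prop:conv}, and
\begin{equation}\label{eq:rates}
L_t=\int_0^t(1-w^3)\la\,du,\qquad K_t=\int_0^t(w^1\la+w^2d)\,du .
\end{equation}
In particular, $w^3\la$ and $w^1\la+w^2d$ are unique almost everywhere.
\end{theorem}

\begin{proof}
\emph{Existence.} From their definitions, $D_0=L_0=K_0=0$. By Proposition~\ref{prop:conv}, the functions $K$, $L$ and $\Lambda-L$ are nondecreasing, being limits of $\bar K^n$, $\bar L^n$ and $\bar A^n-\bar L^n$. Likewise $0\le X\le\kappa$, which gives \eqref{eq:state}.

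By \eqref{eq:fubini}, $D=\rho_0F+g*K$ is absolutely continuous; call its density $d$. Since $0\le dL\le d\Lambda$, we have $dL=(1-w)\la\,dt$ for a measurable $w$ with $0\le w\le1$, and we take $w=1$ where $\la=0$. Hence $X$, $\rho$ and $\eta$ are absolutely continuous. On a compact interval where $X<\kappa$, the $n$-th system is never full once $n$ is large, so $L$ is constant there. Thus $w=1$ a.e.\ on $\{X<\kappa\}$.

The definitions of $K$ and $X$ give
\begin{equation}\label{eq:flow}
\rho=\rho_0+K-D,\qquad \eta=\eta_0+\int_0^{\cdot}w\la\,du-K .
\end{equation}
So $K$ is absolutely continuous. On $\{\eta=0\}$ we have $\eta'=0$ a.e., and hence $K'=w\la$. On $\{\eta>0\}$ we have $\rho=1$, so $\rho'=0$ a.e., and hence $K'=d$. Therefore $K'=w^1\la+w^2d$ a.e., where
\begin{equation}\label{eq:choice}
w^1=w\1_{\{\eta=0\}},\qquad w^2=\1_{\{\eta>0\}},\qquad w^3=w .
\end{equation}
Now \eqref{eq:fixed} and \eqref{eq:fubini} give \eqref{eq:D}, and then \eqref{eq:flow} gives \eqref{eq:rho} and \eqref{eq:eta}. The bounds \eqref{eq:bounds} hold because $w=1$ a.e.\ on $\{X<\kappa\}$, and because $\rho<1$ forces $\eta=0$ and $X<\kappa$.

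\smallskip
\emph{Uniqueness.} Let $(\tilde\rho,\tilde\eta,\tilde D,w^1,w^2,w^3)$ be any solution. Put $\tilde X=\tilde\rho+\tilde\eta$, and let $\tilde L,\tilde K$ be the two integrals in \eqref{eq:rates} for this solution. Adding \eqref{eq:rho} to \eqref{eq:D}, and then adding \eqref{eq:eta}, gives
\[
\tilde\rho+\tilde D=\rho_0+\tilde K,\qquad \tilde X=a-\tilde L-\tilde D .
\]
By \eqref{eq:state}, $\tilde X\le\kappa$ and $\tilde\rho=\tilde X\wedge1$. By \eqref{eq:bounds}, $\tilde L$ is nondecreasing and $d\tilde L$ is carried by $\{\tilde X=\kappa\}$. Lemma~\ref{lem:reflect}(i) gives $\tilde L=R(\tilde D)$ and $\tilde K=\Phi(\tilde D)$. By \eqref{eq:D} and \eqref{eq:fubini}, $\tilde D$ solves \eqref{eq:fixed}. Hence $\tilde D=D$, and so $(\tilde L,\tilde K,\tilde X,\tilde\rho,\tilde\eta)=(L,K,X,\rho,\eta)$.
\end{proof}

The auxiliary functions can now be read off.

\begin{theorem}\label{thm:aux}
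Every solution satisfies, almost everywhere,
\begin{gather}
d(t)=\rho_0f(t)+\int_0^tg(t-u)\big(w^1\la+w^2d\big)(u)\,du,\label{eq:d}\\
w^3\la=\la\ \text{ on }\{X<\kappa\},\qquad w^3\la=d\ \text{ on }\{X=\kappa\}.\label{eq:w3}
\end{gather}
If $\beta>0$, then almost everywhere
\begin{equation}\label{eq:table}
\begin{cases}
w^1=1,\ \ w^2d=0,\ \ w^3=1&\text{on }\{\rho<1,\ \eta=0\},\\
w^1\la+w^2d=\la,\ \ w^3=1&\text{on }\{\rho=1,\ \eta=0\},\\
w^1\la=0,\ \ w^2=1,\ \ w^3=1&\text{on }\{\rho=1,\ 0<\eta<\beta\},\\
w^1\la=0,\ \ w^2=1,\ \ w^3\la=d&\text{on }\{\rho=1,\ \eta=\beta\}.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Equation \eqref{eq:d} follows from \eqref{eq:D} and \eqref{eq:fubini}. The derivative $X'=w^3\la-d$ vanishes a.e.\ on $\{X=\kappa\}$, and with \eqref{eq:bounds} this gives \eqref{eq:w3}. By \eqref{eq:rates} and the previous proof, $w^1\la+w^2d=K'$ equals $w^3\la$ a.e.\ on $\{\eta=0\}$ and $d$ a.e.\ on $\{\eta>0\}$. Inserting the values forced by \eqref{eq:bounds} gives \eqref{eq:table}.
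\end{proof}

We arrive at the main theorem.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{asm} hold and let $T>0$. There are continuous deterministic functions $\rho,\eta,D$ and bounded deterministic functions $w^1,w^2,w^3$ with the following properties.
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item Almost surely,
\[
\sup_{t\le T}\big(|\bar S^n_t-\rho_t|+|\bar Q^n_t-\eta_t|+|\bar D^n_t-D_t|\big)\to0 .
\]
\item Almost surely,
\[
\1_{\{\bar X^n_{t-}<\kappa_n\}}\la(t)\rightharpoonup w^3(t)\la(t)\qquad\text{in }L^1[0,T].
\]
When $b_n\ge1$, the event in the indicator is $\{\bar Q^n_{t-}<b_n/n\}$.
\item The tuple $(\rho,\eta,D,w^1,w^2,w^3)$ solves the fluid equations \eqref{eq:rho}--\eqref{eq:bounds}. It is unique in the sense of Theorem~\ref{thm:wellposed}, and it satisfies the identities of Theorem~\ref{thm:aux}.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (iii) are Proposition~\ref{prop:conv} and Theorems~\ref{thm:wellposed}--\ref{thm:aux}. For Part (ii), let $I^n_t=\1_{\{\bar X^n_{t-}<\kappa_n\}}$. By Proposition~\ref{prop:noise}(ii), the convergence $\bar L^n\to L$, and \eqref{eq:rates}, almost surely
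\[
\int_0^tI^n\la\,du\to\Lambda_t-L_t=\int_0^tw^3\la\,du\qquad\text{for all }t .
\]
On this event, $\int_0^T\phi\,(I^n-w^3)\la\,du\to0$ for every step function $\phi$. Step functions are dense in $L^1(\la\,du)$ and $|I^n-w^3|\le1$, so the same holds for every $\phi\in L^\infty[0,T]$.
\end{proof}

\begin{corollary}\label{cor:accept}
The acceptance probability satisfies $\PP(\bar X^n_{t-}<\kappa_n)\la(t)\rightharpoonup w^3(t)\la(t)$ in $L^1[0,T]$. It tends to $1$ uniformly on compact subsets of $\{X<\kappa\}$, a set which equals $\{\eta<\beta\}$ when $\beta>0$. Moreover, almost surely,
\[
\sup_{t\le T}\Big|\bar L^n_t-\int_0^t(1-w^3)\la\,du\Big|\to0 .
\]
\end{corollary}

\begin{proof}
For the first claim, test Theorem~\ref{thm:main}(ii) against $\phi\in L^\infty[0,T]$ and take expectations, using bounded convergence and Fubini's theorem. If $J\subset\{X<\kappa\}$ is compact, then almost surely $\sup_{t\in J}\bar X^n_{t-}<\kappa_n$ for all large $n$. So the probability of this event tends to $1$, which proves the second claim. The last claim is Proposition~\ref{prop:conv} together with \eqref{eq:rates}.
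\end{proof}

\begin{remark}
The Poisson property is not essential for Proposition~\ref{prop:conv}. Its proof applies to any arrival processes that are independent of the service times and initial data, start from zero, and satisfy Proposition~\ref{prop:noise}(i), provided departures are processed before simultaneous arrivals.
\end{remark}

\section{Fluid Limit for Zero-Buffer Loss System}\label{sec:zero}

Now let $b_n=0$. Then $\beta=0$, $\rho_0=r_0$, and the fraction of busy servers is $\bar N^n:=\bar S^n=\bar X^n$.

\begin{theorem}\label{thm:zero}
Let Assumption~\ref{asm} hold with $b_n=0$.
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item There is exactly one function $\rho:[0,T]\to[0,1]$ such that, for some measurable $w$,
\begin{equation}\label{eq:zero}
\rho_t=\rho_0\bar F(t)+\int_0^t\bar G(t-u)w(u)\la(u)\,du\ \text{ for all }t,\qquad
\1_{\{\rho<1\}}\le w\le1\ \text{ a.e.}
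\end{equation}
It is continuous, and $w\la$ is unique almost everywhere. For a.e.\ $t$,
\[
w(t)\la(t)=\begin{cases}\la(t),&\rho_t<1,\\
\rho_0f(t)+\int_0^tg(t-u)w(u)\la(u)\,du,&\rho_t=1.\end{cases}
\]
\item Almost surely, $\sup_{t\le T}|\bar N^n_t-\rho_t|\to0$ and $\1_{\{\bar N^n_{t-}<1\}}\la(t)\rightharpoonup w(t)\la(t)$ in $L^1[0,T]$.
\item The conclusions of Corollary~\ref{cor:accept} hold with $\bar X^n=\bar N^n$, $X=\rho$, $\kappa_n=\kappa=1$ and $w^3=w$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\beta=0$, the solution \eqref{eq:choice} has $\eta=0$, $w^2=0$ and $w^1=w^3=w$, so $(\rho,w)$ satisfies \eqref{eq:zero}. Conversely, let $(\rho,w)$ satisfy \eqref{eq:zero} with $0\le\rho\le1$, and put $D_t=\rho_0F(t)+\int_0^tG(t-u)w(u)\la(u)\,du$. By \eqref{eq:fubini}, $D$ is absolutely continuous, so $(\rho,0,D,w,0,w)$ is a solution in the sense of Definition~\ref{def:sol}. All the claims now follow from Theorems~\ref{thm:wellposed}--\ref{thm:main} and Corollary~\ref{cor:accept}.
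\end{proof}

\section{Conclusion}\label{sec:conclusion}

The discontinuities in the fluid equations of a loss system come from writing them in terms of rates. In terms of cumulative departures, the same dynamics form the contraction \eqref{eq:fixed}, whatever the size of the buffer. Convergence and uniqueness follow from that contraction, and the rate equations follow by differentiation. The equation also gives a way to compute the limit: its Picard iterates converge at the geometric rate $q$, and no boundary times have to be located.

\end{document}
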